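# EXACT HELICITY PHASES AND ALL-ORDER AZIMUTHAL INTEGRATION FOR SPIN ASYMMETRIES IN $pp\to\pi+X$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polarized process $pp\to\pi+X$ in the generalized parton model, keeping the intrinsic motion of all partons. The non-planar helicity phases reduce to the arguments of three bilinear polynomials. This allows the azimuthal integrations to be done in closed form, to all orders in $k_\perp/p_T$, for every partonic channel and initial polarization. With an angular cut on the intrinsic momenta, the resulting series converges in Mellin space. We obtain the exact leading power and coefficient of every contribution to the single spin asymmetry $A_N$. The Sivers term and the quark transversity $\otimes$ Collins and transversity $\otimes$ Boer–Mulders terms start at $1/p_T$. All the others start at $1/p_T^3$ or $1/p_T^5$.

## 1 Introduction and formalism

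The generalized parton model (GPM) describes inclusive hadron production by convoluting transverse momentum dependent distribution and fragmentation functions (TMD's) with on-shell, non-collinear hard scatterings [1–4]. Anselmino et al. listed all its contributions to spin asymmetries and found numerically that the azimuthal integrations leave mainly the Sivers effect in $A_N$ [1,2]. They later corrected a sign, which increased the Collins effect, and maintained that the remaining terms are negligible [5]. A similar numerical result holds for $A_{LL}$ [6]. These findings refer to particular TMD shapes and kinematics.

On the analytic side, the GPM has been expanded to first order in $k_\perp$ and compared with collinear twist-3 factorization [7,8]. In the twist-3 framework itself the three $1/p_T$ mechanisms are known [9–11]. It is also known that a TMD of rank $n$ is isolated by its $n$-th transverse moment [12], which suggests a power counting. To our knowledge, no formula has been given for the coefficients of the higher terms or for the full dependence on $k_\perp$.

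We derive such a formula here. The main results are Eqs. (8), (11) and (12), and Table 1. The method uses the action of the Lorentz group on the sphere of directions, combined with Mellin transforms, as in work on celestial amplitudes and energy correlators [13,14]. All statements concern the GPM with leading-order hard scattering. The model omits quark–gluon correlations and initial- and final-state interactions, and we make no claim that it follows from QCD.

Consider $A+B\to C+X$ in the hadronic c.m. frame, neglecting all masses. Hadron $A$ moves along $+Z$. The spinless hadron $C$ has energy $E$ and polar angle $\theta$ in the $XZ$ plane. Define

$$
\xi_{A,B}=\frac{E(1\pm\cos\theta)}{\sqrt s},\qquad \rho=\cos^2\frac\theta2,\qquad \bar\rho=1-\rho ,
$$

so that $s\,\xi_A\xi_B=p_T^2$. The cross section is

$$
E\frac{d\sigma}{d^3p_C}=\sum_{a,b,c,d}\int\frac{dx_a\,dx_b\,dz}{16\pi^2x_ax_bz^2s}\,d^2k_a\,d^2k_b\,d^2k_c\,\frac{\gamma}{\cos\vartheta}\,\delta(\hat s+\hat t+\hat u)\,\mathcal K . \tag{1}
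$$

Here $x_{a,b}$ are light-cone fractions, $k_{a,b}$ are the intrinsic momenta, and $k_c$ is the momentum of $C$ transverse to parton $c$. The angle $\vartheta$ between $c$ and $C$ obeys $\sin\vartheta=k_c/E$, and

$$
\gamma=\cos^4(\vartheta/2),\qquad z=E\cos^2(\vartheta/2)/E_c .
$$

This is Eq. (1) of Ref. [2]. There the fragmentation measure is $d^3k_c\,\delta(\boldsymbol k_c\cdot\hat{\boldsymbol p}_c)J$, with $J=\gamma/\cos^2\vartheta$, and integrating the delta function leaves $\cos\vartheta\,d^2k_c$. The kernel $\mathcal K$ contains the TMD's and the helicity amplitudes. Couplings and TMD's are taken at a scale set by $p_T$, and the associated logarithms are ignored when counting powers.

## 2 Spin-dependent functions and helicity phases

Give each hadron right-handed axes, with $z$ along its momentum and $y=Y$. Carry these axes to the parton by the shortest rotation. Let $\phi_i$ be the azimuth of $k_i$ in the resulting frame.

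We treat quarks (including antiquarks) and gluons together, setting $\tau=1$ and $\tau=2$ respectively. An incoming parton is described by its density $U$, its helicity density $L$, and a complex transverse polarization $\Pi$. For quarks $\Pi=U(P_y-iP_x)$. For gluons $\Pi=U(\mathcal T_1+i\mathcal T_2)$, with the linear polarization parameters of Ref. [2]. Rotating the axes by $\psi$ multiplies $\Pi$ by $e^{-i\tau\psi}$.

For a hadron of helicity $\lambda$ and transverse spin $\mathcal S=S_y-iS_x$, the eight real TMD's enter as

$$
\begin{aligned}
U&=f+f_S\,{\rm Re}(\mathcal Se^{-i\phi}),\qquad L=\lambda g_L-g_T\,{\rm Im}(\mathcal Se^{-i\phi}),\\
\Pi&=e^{i\tau\phi}\left[h_B-i\lambda h_L+h_T\,\mathcal Se^{-i\phi}+h_P\,\bar{\mathcal S}e^{i\phi}\right].
\end{aligned}\tag{2}
$$

The Sivers function is $f_S=\frac12\Delta^N\!f$. The functions $h_B$, $h_T$ and $h_P$ are the Boer–Mulders, transversity and pretzelosity distributions, or their gluon analogues. A parton of unit density and polarization $\Pi$ fragments according to $D+h_C\,{\rm Re}(\Pi e^{-i\tau\phi_c})$, where $h_C=\frac12\Delta^N\!D$ is the Collins or Collins-like function.

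Tree-level helicity conservation allows interference terms in which exactly two of $a,b,c$ flip helicity. These two must be both quarks or both gluons. In the partonic c.m. frame, choose for each parton axes with $y$ along the normal to the scattering plane. Let $\psi_i$ be the angle from the transported $x$ axis of parton $i$ to this in-plane $x$ axis. The kernel of Ref. [2] then reads

$$
\begin{aligned}
\mathcal K={}&\left(H_0\,U_aU_b+H_L\,L_aL_b\right)D+H_{ab}\,D\,{\rm Re}\!\left[\Pi_a\bar\Pi_b\,e^{-i\tau(\psi_a-\psi_b)}\right]\\
&+H_{ac}\,U_b\,h_C\,{\rm Re}\!\left[\Pi_a\,e^{-i\tau(\phi_c+\psi_a-\psi_c)}\right]
+H_{bc}\,U_a\,h_C\,{\rm Re}\!\left[\Pi_b\,e^{-i\tau(\phi_c+\psi_b-\psi_c)}\right].
\end{aligned}\tag{3}
$$

In each term $\tau$ refers to the flipped pair. The hard factors are real rational functions of $y=-\hat t/\hat s$, with at most double poles at $y=0,1$. In terms of the three planar amplitudes $M_i$ of Ref. [2], with colour sums understood,

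$$
H_{0,L}=\tfrac12\left[M_1^2\pm(M_2^2+M_3^2)\right].
$$

The factors $H_{ab},H_{ac},H_{bc}$ are $M_2M_3,\ M_1M_2,\ M_1M_3$, with signs fixed by the planar limit $\psi_i=0$ of Eq. (3). For quarks, for example, $H_{ac}/H_0$ is the spin transfer along the normal.

Now introduce the complex variables

$$
w_a=\frac{\xi_Ak_a}{x_ap_T}e^{i\phi_a},\qquad w_b=\frac{\xi_Bk_b}{x_bp_T}e^{i\phi_b},\qquad w_c=\frac{k_c\,e^{i\phi_c}}{p_T\cos^2(\vartheta/2)},
$$

and the polynomials

$$
\begin{aligned}
X_1&=1+w_aw_b,\\
X_2&=(1-w_a)(1-\rho w_c)-w_aw_c,\\
X_3&=(1+w_b)(1+\bar\rho w_c)-w_bw_c .
\end{aligned}\tag{4}
$$

**Their moduli give the exact Mandelstam variables and their arguments give all the phases:**

$$
\hat s=x_ax_bs\,|X_1|^2,\qquad -\hat t=\frac{\gamma x_as\,\xi_B}{z}|X_2|^2,\qquad -\hat u=\frac{\gamma x_bs\,\xi_A}{z}|X_3|^2, \tag{5}
$$

$$
\psi_a=\arg\frac{X_1X_2}{X_3},\qquad \psi_b=\arg\frac{X_1X_3}{X_2},\qquad \psi_c=\arg\frac{X_2X_3}{X_1}. \tag{6}
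$$

To prove this, represent the direction of parton $i$ by the spinor

$$
u_i=\begin{pmatrix}\cos\frac{\theta_i}2&-\sin\frac{\theta_i}2\\ \sin\frac{\theta_i}2&\cos\frac{\theta_i}2\end{pmatrix}\begin{pmatrix}1\\ v_i\end{pmatrix},\qquad(\theta_a,\theta_c,\theta_b)=(0,\theta,\pi).
$$

Here $v_i$ is the stereographic coordinate centred on the corresponding hadron, and its coordinate axes are the transported axes. Explicitly,

$$
v_a=w_a\tan\tfrac\theta2,\qquad v_b=w_b\cot\tfrac\theta2,\qquad v_c=-\tfrac12w_c\sin\theta=-\tan\tfrac\vartheta2\,e^{i\phi_c}.
$$

With $\langle ij\rangle=\det(u_i,u_j)$, direct evaluation gives

$$
\langle ab\rangle=X_1,\qquad\langle ac\rangle=\sqrt{\bar\rho}\,X_2,\qquad\langle cb\rangle=\sqrt\rho\,X_3 .
$$

For massless momenta, $2p_i\cdot p_j=4\omega_i\omega_j|\langle ij\rangle|^2$ with $\omega_i=E_i/(1+|v_i|^2)$. In our case $\omega_{a,b}=x_{a,b}\sqrt s/2$ and $\omega_c=\gamma E/z$. This proves Eq. (5).

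A transverse direction attached to a massless particle is a tangent direction to the sphere of momentum directions. Lorentz transformations act on this sphere as Möbius maps, and the Wigner rotation is the induced rotation of tangents. In the partonic c.m. frame, the three in-plane $x$ axes are tangent to the great circle $a\to c\to b$. Möbius maps preserve circles, so in every frame these axes are tangent to the oriented circle through the three partons.

The tangent at $\zeta_i$ to the circle $\zeta_i\to\zeta_j\to\zeta_k$ is a positive multiple of

$$
\frac{(\zeta_j-\zeta_i)(\zeta_k-\zeta_i)}{\zeta_k-\zeta_j}.
$$

This follows by straightening the circle with $\zeta\mapsto1/(\zeta-\zeta_i)$. In the chart of parton $i$ the expression equals $\langle ij\rangle\langle ik\rangle/\langle jk\rangle$. The three cyclic orderings of $(a,c,b)$ give Eq. (6).

As an example, the Collins phase factor $\cos(\phi_a+\varphi_1-\varphi_2+\phi_C^H)$ of Ref. [5] becomes $\cos[\phi_c+2\arg(X_1/X_3)]$, up to the sign convention for $M_1M_2$.

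## 3 Azimuthal integrations

Insert Eq. (2) into Eq. (3). Every term is then a constant times an integral $T$ of the form (1), with kernel

$$
H(y)\,F_aF_bF_c\;e^{im\cdot\phi}\prod_{j=1}^3\left(\frac{\bar X_j}{X_j}\right)^{\nu_j}. \tag{7}
$$

The $F_i$ are real, azimuthally symmetric TMD's, and $m=(m_a,m_b,m_c)$ are integers whose moduli are the ranks of the TMD's. By Eq. (6), $\nu=0$ for $H_0$ and $H_L$, while

$$
\nu_{ab}=\tau(0,1,-1),\qquad\nu_{ac}=\tau(1,0,-1),\qquad\nu_{bc}=\tau(1,-1,0).
$$

The reflection $w_i\to\bar w_i$ conjugates the integrand, so $T$ is real.

### 3.1 Exact form of the convolution

Define $\mathcal N=1/(16\pi^2sp_T^2)$ and

$$
\Phi_a(x,w)=\Big(\frac{xp_T}{\xi_A}\Big)^2F_a\Big(x,\frac{xp_T|w|}{\xi_A}\Big),\qquad\Phi_c(z,k_c)=\frac{F_c(\gamma z,k_c)}{\cos\vartheta}.
$$

The function $\Phi_b$ is defined like $\Phi_a$, with $\xi_B$ in place of $\xi_A$. Also set

$$
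\langle Y\rangle=\int_0^\infty\! dz\int_0^1\! dy\;Y,\qquad\bar x_a=\frac{\xi_A}{z(1-y)},\qquad\bar x_b=\frac{\xi_B}{zy}.
$$

**For intrinsic momenta of any size,**

$$
\begin{aligned}
T=\mathcal N\Big\langle H(y)\int d^2w_a\,d^2w_b\,d^2k_c\;&e^{im\cdot\phi}\prod_j\Big(\frac{\bar X_j}{X_j}\Big)^{\nu_j}\frac{|X_1|^2}{|X_2X_3|^2}\\
&\times\Phi_a\Big(\bar x_a\Big|\frac{X_3}{X_1}\Big|^2,w_a\Big)\,\Phi_b\Big(\bar x_b\Big|\frac{X_2}{X_1}\Big|^2,w_b\Big)\,\Phi_c(z,k_c)\Big\rangle .
\end{aligned}\tag{8}
$$

To see this, trade $k_{a,b}$ for $w_{a,b}$ and replace $z$ by $\gamma z$. The factor $\gamma$ then cancels from both Eq. (1) and Eq. (5). At fixed $w_i$, change variables from $x_a,x_b$ to

$$
r=-\frac{\hat u}{\hat s}=\frac{\xi_A}{x_az}\Big|\frac{X_3}{X_1}\Big|^2,\qquad y=\frac{\xi_B}{x_bz}\Big|\frac{X_2}{X_1}\Big|^2 .
$$

One has

$$
\delta(\hat s+\hat t+\hat u)=\frac{\delta(1-r-y)}{x_ax_bs|X_1|^2},\qquad\frac{dx_a\,dx_b}{x_a^2x_b^2z^2}=\frac{|X_1|^4\,dr\,dy}{\xi_A\xi_B|X_2X_3|^2}.
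$$

Integrating over $r$ gives Eq. (8). The hard factor no longer depends on the intrinsic momenta. Apart from an explicit weight, these only rescale the two momentum fractions.

### 3.2 All-order series

The GPM needs a regulator, because large intrinsic momenta can reach $\hat t=0$ or $\hat u=0$. From now on we make two assumptions.

**(i)** The intrinsic momenta are restricted to $|w_i|\le\epsilon_i$, with fixed $0<\epsilon_i<1/2$. These are cones around the hadron directions. For $x_{a,b}$ of order one they remove only momenta of order $p_T$. Inside them $|X_j-1|\le2\max_i\epsilon_i<1$.

**(ii)** The distributions vanish for $x\ge1$, are of class $C^K$ for some $K\ge2$, and obey

$$
|(x\partial_x)^l(k\partial_k)^{l'}F|\le{\rm const}\;x^{-\delta}e^{-k/\Lambda},\qquad l+l'\le K,
$$

for some $\delta$ and $\Lambda$. The fragmentation functions vanish for $z\ge1$ and obey the same bound for $l+l'\le1$. Gaussian TMD's with a sufficiently smooth $x$ dependence qualify.

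Define the transverse moments, integrated over the cones,

$$
F_{a,b}^{[l]}(x)=\int d^2w\,|w|^l\,\Phi_{a,b},\qquad F_c^{[l]}(z)=\int d^2k_c\,|w_c|^l\,\Phi_c .
$$

At large $p_T$ they reduce to ordinary moments:

$$
F_a^{[l]}\simeq\Big(\frac{\xi_A}{xp_T}\Big)^l\!\int d^2k\,k^lF_a,\qquad F_c^{[l]}\simeq p_T^{-l}\!\int d^2k\,k^lF_c ,
$$

and similarly for $F_b$. The corrections are exponentially small for $a$ and $b$, and $O(p_T^{-l-2})$ for $c$.

Let $G_n(q)$ be the coefficient of $w_a^{n_a}w_b^{n_b}w_c^{n_c}$ in $X_1^{q_1}X_2^{q_2}X_3^{q_3}$. Applying the binomial theorem to Eq. (4) gives the finite sum

$$
\begin{aligned}
G_n(q)=\sum_{r_1,r_2,r_3\ge0}&(-1)^{n_a-r_1+r_3}\binom{q_1}{r_1}\binom{q_2}{r_2}\binom{q_3}{r_3}\binom{q_2-r_2}{n_a-r_1-r_2}\\
&\times\binom{q_3-r_3}{n_b-r_1-r_3}\,c_{n_c-r_2-r_3}(q_2-r_2,\,q_3-r_3),
\end{aligned}\tag{9}
$$

where terms with a negative lower index vanish, and

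$$
c_l(q,q')=\sum_{r=0}^l\binom qr\binom{q'}{l-r}(-\rho)^r\bar\rho^{\,l-r}.
$$

For three non-negative integers $j=(j_a,j_b,j_c)$, put

$$
n_i=j_i+\max(-m_i,0),\qquad\bar n_i=j_i+\max(m_i,0),\qquad l_i=|m_i|+2j_i ,
$$

and define the polynomial

$$
\mathcal O_j(\alpha,\beta)=G_n(Q-\nu)\,G_{\bar n}(Q+\nu),\qquad Q=(\alpha+\beta-1,\,-\alpha,\,-\beta). \tag{10}
$$

**At any finite $p_T$, the azimuthal integrations give exactly**

$$
T=\mathcal N\!\int\!\frac{d\alpha\,d\beta}{(2\pi i)^2}\,\xi_A^{1-\beta}\xi_B^{1-\alpha}\,B_H(\alpha,\beta)\sum_j\mathcal O_j(\alpha,\beta)\,\tilde F_a^{[l_a]}(\beta)\,\tilde F_b^{[l_b]}(\alpha)\,\tilde F_c^{[l_c]}(\alpha+\beta). \tag{11}
$$

Here

$$
\tilde F(\omega)=\int_0^\infty dx\,x^{\omega-2}F(x),\qquad B_H=\int_0^1dy\,y^{\alpha-1}(1-y)^{\beta-1}H(y),
$$

so $B_H$ is a finite sum of Euler beta functions. The contours are vertical lines sufficiently far to the right. The sum converges absolutely at each $(\alpha,\beta)$, and is to be performed before the contour integrals.

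**For $p_T\to\infty$ at fixed $\xi_A,\xi_B$, the same polynomials act as differential operators:**

$$
T=\mathcal N\Bigg[\sum_{j:\ l_a+l_b+l_c<K}\Big\langle H\;\mathcal O_j\;F_a^{[l_a]}(\bar x_a)\,F_b^{[l_b]}(\bar x_b)\,F_c^{[l_c]}(z)\Big\rangle+O(p_T^{-K})\Bigg]. \tag{12}
$$

In Eq. (12), $\alpha=1-x\partial_x$ acts on the moment of $F_b$, and $\beta=1-x\partial_x$ acts on the moment of $F_a$.

*Derivation of Eq. (11).* At fixed $w$, write $\Phi_a$ and $\Phi_b$ as inverse Mellin integrals over $x^{1-\beta}$ and $x^{1-\alpha}$. By (ii), two integrations by parts show that the transforms fall as $|\beta|^{-2}$ and $|\alpha|^{-2}$, uniformly in $w$. By (i), the powers of $|X_j|$ are bounded along the contours. All integrals therefore converge absolutely and can be interchanged.

The $y$ integral gives $B_H$, and the $z$ integral acquires the weight $z^{\alpha+\beta-2}$. The remaining angular dependence in Eq. (8) is

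$$
e^{im\cdot\phi}\;\prod_jX_j^{\,Q_j-\nu_j}\;\prod_j\bar X_j^{\,Q_j+\nu_j}. \tag{13}
$$

Since $|X_j-1|<1$ on the closed polydisc, the two products have absolutely and uniformly convergent Taylor series, in $w$ and $\bar w$ respectively. Their coefficients are $G_n(Q-\nu)$ and $G_{\bar n}(Q+\nu)$. The azimuthal integral of $e^{im\cdot\phi}w^n\bar w^{\bar n}$ vanishes unless $\bar n-n=m$. The surviving terms are those of Eq. (11).

*Derivation of Eq. (12).* In Eq. (8), apply Taylor's theorem to the dependence on $w,\bar w$ that enters through the $X_j$. The second arguments of the $\Phi_i$ are held fixed.

Each Taylor coefficient is a polynomial in the two operators $x\partial_x$. It is thus determined by its action on powers of $x$, which is given by Eq. (13). These operators commute with the $w$ integrals, so the Taylor polynomial yields the sum in Eq. (12).

It remains to bound the remainder. By (i), the rescaling factors $|X_{2,3}/X_1|^2$ lie between positive constants, and $z\le1/\gamma<2$. The support conditions then confine $y$ to a compact subset of $(0,1)$, and keep $z$ and all momentum fractions away from zero. In particular $H$ is bounded.

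At fixed $w$, the operator $x\partial_x$ on $\Phi_{a,b}$ acts as $2+x\partial_x+k\partial_k$ on $F_{a,b}$. Assumption (ii) then gives

$$
|(x\partial_x)^l\Phi_{a,b}|\le{\rm const}\;p_T^2\,e^{-p_T|w|/\Lambda'},\qquad l\le K,
$$

with $\Lambda'$ independent of $p_T$. We also have $|\Phi_c|\le{\rm const}\,e^{-k_c/\Lambda}$ and $|w_c|\le2k_c/p_T$. The Taylor remainder is bounded by these weights times $(|w_a|+|w_b|+|w_c|)^K$. Its integral is $O(p_T^{-K})$.

### 3.3 The leading power

Let $N=|m_a|+|m_b|+|m_c|$. For $K\ge N+2$, Eq. (12) shows that $T/\mathcal N$ starts at order $p_T^{-N}$, with operator $\mathcal O_0$ and an error $O(p_T^{-N-2})$.

**This power is attained in every channel with $H\not\equiv0$, whenever $\xi_A+\xi_B<1$.** In other words, the leading coefficient never vanishes identically as a functional of the TMD's.

To show this, note that the part of $\sum_jQ_j\ln X_j$ linear in $w$ is

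$$
\alpha w_a-\beta w_b+(\rho\alpha-\bar\rho\beta)w_c .
$$

Hence $\mathcal O_0$ has degree $N$, and its terms of highest degree are

$$
\frac{\alpha^{|m_a|}\,(-\beta)^{|m_b|}\,(\rho\alpha-\bar\rho\beta)^{|m_c|}}{|m_a|!\,|m_b|!\,|m_c|!}. \tag{14}
$$

Write the bracket in Eq. (12) as an integral over $x_a,x_b,z$ containing $\delta(1-\xi_A/x_az-\xi_B/x_bz)$, and integrate by parts. The coefficient of the highest derivative $\delta^{(N)}$ is proportional to $H$ times the expression (14) at $\alpha=y$, $\beta=1-y$. Up to a non-zero factor, this is

$$
H(y)\,y^{|m_a|}(1-y)^{|m_b|}(y-\bar\rho)^{|m_c|},
$$

which has only isolated zeros. The resulting distribution is therefore non-zero, and some product of smooth moments gives a non-zero bracket. The polarized TMD's can always be scaled down to satisfy the positivity bounds.

## 4 Spin asymmetries

For $A_N$ take $\mathcal S=\pm1$ for hadron $A$, with $B$ unpolarized. Then $\frac12(d\sigma^\uparrow-d\sigma^\downarrow)$ is the sum of the six terms of Table 1 over all channels. The last term is the average of two integrals, with $m_a=+1$ and $m_a=-1$.

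Only a few coefficients are needed. With $(q)_l$ the rising factorial, Eq. (4) gives

$$
G_{l00}=\frac{(-q_2)_l}{l!},\qquad G_{0l0}=\binom{q_3}{l},\qquad G_{00l}=c_l(q_2,q_3),
$$

$$
G_{1l0}=-q_2\binom{q_3}{l}+q_1\binom{q_3}{l-1},\qquad G_{10l}=-q_2\,c_l(q_2-1,q_3+1).
$$

Substituting into Eq. (10), we meet the combinations

$$
B_\tau=\binom{\tau-\beta}{\tau},\qquad C_\tau=c_\tau(-\alpha,\tau-\beta),
$$

$$
R_\tau=\frac\alpha2\binom{1-\beta}{\tau}c_\tau(\tau-\alpha,-\beta)+\frac{\alpha-\tau}2\binom{-\beta}{\tau}c_\tau(\tau-\alpha-1,1-\beta).
$$

**Table 1.** All contributions to $A_N$. Each starts at order $p_T^{-N}$. The two values of $N$ refer to a flipped pair of quarks and of gluons. The Sivers function may belong to either kind of parton.

| $F_a\,F_b\,F_c$ | $H$ | $m$ | $N$ ($q$ / $g$) | $\mathcal O_0$ |
|---|---|---|---|---|
| $f_S\,f\,D$ | $H_0$ | $(1,0,0)$ | 1 | $\alpha$ |
| $h_T\,f\,h_C$ | $H_{ac}$ | $(\tau-1,0,-\tau)$ | 1 / 3 | $(\alpha)_{\tau-1}\,C_\tau$ |
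| $h_T\,h_B\,D$ | $H_{ab}$ | $(\tau-1,-\tau,0)$ | 1 / 3 | $(\alpha-\tau)_{\tau-1}\,B_\tau$ |
| $h_P\,f\,h_C$ | $H_{ac}$ | $(\tau+1,0,-\tau)$ | 3 / 5 | $(\alpha)_{\tau+1}\,C_\tau/(\tau+1)!$ |
| $h_P\,h_B\,D$ | $H_{ab}$ | $(\tau+1,-\tau,0)$ | 3 / 5 | $(\alpha-\tau)_{\tau+1}\,B_\tau/(\tau+1)!$ |
| $f_S\,h_B\,h_C$ | $H_{bc}$ | $(\pm1,\tau,-\tau)$ | 3 / 5 | $R_\tau$ |

The two integrals in the last row have the same top-degree part (14), so they do not cancel.

Dropping the superscript $[0]$, and taking $K\ge3$, the complete leading power is

$$
\begin{aligned}
\frac{d\sigma^\uparrow-d\sigma^\downarrow}{2\mathcal N}=\sum_{a,b,c,d}\Big\langle&H_0\,f_S^{[1]}\,(f_b-\bar x_bf_b')\,D+H_{ac}\,h_C^{[1]}\left[\rho\,h_T\,(f_b-\bar x_bf_b')+\bar\rho\,\bar x_ah_T'\,f_b\right]\\
&+H_{ab}\,\bar x_ah_T'\,h_B^{[1]}\,D\Big\rangle+O(p_T^{-3}).
\end{aligned}\tag{15}
$$

Primes denote $x$ derivatives, and the last two terms involve quark flips only.

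Table 1 gives the phase suppression seen in Ref. [1] a precise form. Every term containing pretzelosity, linearly polarized gluons or three polarized functions is at least two powers of $p_T$ below the Sivers term. The quark Collins term has the same power as the Sivers term, in accord with the correction made in Ref. [5].

The quark transversity $\otimes$ Boer–Mulders term also has this power. At forward angles it is reduced by its hard factor, which we can bound. If antiquark polarization is neglected, only identical quarks contribute. Their standard tree-level amplitudes give, with $\eta=y(1-y)$,

$$
|H_{ab}|=\frac8{27}g_s^4,\qquad H_0=\frac8{27}g_s^4\,\frac{(1-3\eta)(3-\eta)}{\eta^2}.
$$

Put $b(x)=\int d^2k\,k\,h_B$, so that $h_B^{[1]}=zy\,b/p_T$. On $h_T$ we have $\bar x_a\partial_{\bar x_a}=(1-y)\partial_y$. Since $H_{ab}$ is constant, an integration by parts turns the last term of Eq. (15) into

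$$
-\frac{H_{ab}}{p_T}\Big\langle z\,h_T\left[(1-2y)\,b-(1-y)\,\bar x_bb'\right]D\Big\rangle .
$$

Now use $|h_T|\le f_a$, $z\le1$ and $y\le1-\xi_A$. For $\xi_A\ge1/2$, and with $\eta_0=\xi_A(1-\xi_A)$, we obtain at leading power

$$
|A_N^{h_Th_B}|\le\frac{\eta_0^2}{(1-3\eta_0)(3-\eta_0)}\;\frac{\sum_{qq}\big\langle H_0\,f_a\,(|b|+|\bar x_bb'|)\,D\big\rangle}{p_T\sum\big\langle H_0\,f_af_bD\big\rangle}. \tag{16}
$$

The second factor has the same structure as the Sivers asymmetry. The first never exceeds $1/11$, is below $0.018$ at $\xi_A=0.8$, and vanishes as $(1-\xi_A)^2/3$ for $\xi_A\to1$. Kanazawa and Koike found numerically that a small hard factor likewise suppresses the corresponding twist-3 term [10].

Double spin asymmetries follow in the same way. For $A_{LL}$, the terms of Eq. (3) linear in $h_L$ have imaginary coefficients and integrate to zero, as noted in Ref. [6]. The term with two $h_L$ has $m=(\tau,-\tau,0)$ and

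$$
\mathcal O_0=\frac{(\alpha-\tau)_\tau}{\tau!}\,B_\tau .
$$

It therefore starts at $p_T^{-2}$ for quarks and at $p_T^{-4}$ for gluons. Including the $j\ne0$ terms of the helicity contribution, and taking $K\ge4$,

$$
\begin{aligned}
\frac{d\sigma^{++}-d\sigma^{+-}}{2\mathcal N}=\sum_{a,b,c,d}\Big\langle&H_L\Big[g_Lg_LD+\alpha^2g_L^{[2]}g_LD+\beta^2g_Lg_L^{[2]}D+(\rho\alpha-\bar\rho\beta)^2g_Lg_LD^{[2]}\Big]\\
&-H_{ab}\,(\alpha-1)(\beta-1)\,h_L^{[1]}h_L^{[1]}D\Big\rangle+O(p_T^{-4}).
\end{aligned}\tag{17}
$$

The factors are ordered as $a,b,c$, the last term involves quarks only, and $D=D^{[0]}$ retains its $O(p_T^{-2})$ correction. Any other spin configuration is obtained by inserting Eq. (2) into Eq. (3) and applying Eq. (11) or Eq. (12).

Finally, Eq. (14) shows that each power of $k_\perp/p_T$ comes with a logarithmic slope of a parton distribution. For steep distributions, or at $p_T$ as low as in the E704 experiment, the leading power alone need not be accurate. In that regime one should use Eq. (8), or Eq. (11) with the cut (i), neither of which truncates the intrinsic motion. We have not carried out a numerical study.
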